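\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Regularised Burgers equation: the optimal class of data]{Global dissipative solutions of a Hamiltonian regularised Burgers equation: the optimal class of initial data}
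\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hamiltonian regularisation of the Burgers equation is studied for arbitrary initial data in $H^1_\loc(\R)$. An explicit condition on the datum is shown to be necessary and sufficient for a global dissipative solution to exist at every regularisation scale $\ell$. For fixed $\ell$, the life span is bounded from both sides, and the largest vector space of data with global solutions is determined. Dissipative solutions are proved to be unique whenever the primitive of the datum lies below a parabola, with no growth assumption on the solutions. As $\ell$ tends to $0$, the entropy solution of the Burgers equation is recovered in the whole existence class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Clamond and Dutykh \cite{CD} found a way to regularise the shocks of the shallow water equations without adding diffusion or dispersion. Its scalar counterpart is the regularised Burgers (rB) equation of Guelmame, Junca, Clamond and Pego \cite{GJCP},
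\[
u_t+u\,u_x=\ell^2\,(u_{txx}+2\,u_x\,u_{xx}+u\,u_{xxx}),\qquad \ell>0 .
\]
Smooth solutions break down, and weak solutions are defined through the nonlocal form
\begin{equation}\label{rB}
u_t+u\,u_x+\ell^2P_x=0,\qquad P\eqdef\G*\half u_x^2,\qquad \G\eqdef(2\ell)^{-1}\ue^{-|x|/\ell}.
\end{equation}

Adapting the method of Bressan and Constantin \cite{BC} for the Camassa--Holm (CH) equation, the authors of \cite{GJCP} constructed a global dissipative solution, for every $\ell>0$, when
\begin{equation}\label{old}
u_0\in\dot H^1\cap L^\infty,\qquad u_0-\phi\in H^1\ \text{ for some Lipschitz $\phi$ with }\phi'\in L^1 .
\end{equation}
They left open the uniqueness of this solution and the identification of its limit as $\ell\to0$. Guelmame \cite{G} identified the limit as the entropy solution when $u_0\in H^1$, $u_0'\in L^1$ and $\sup u_0'<\infty$, and Guelmame and Houamed \cite{GH} obtained a rate of convergence. The corresponding limit fails for CH \cite{G26}. Uniqueness of finite-energy dissipative solutions is due to Dafermos \cite{D} for the Hunter--Saxton equation, and to Jamr\'oz \cite{J} and Grunert \cite{Gr} for CH. For rB it is conjectured in \cite{GH}. Dissipative solutions of CH with nonzero limits at infinity are built in \cite{GHR}. All these results require $u_0'\in L^2(\R)$.

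The aim of this paper is to replace \eqref{old} by the exact condition. For $u_0\in H^1_\loc(\R)$, let
\begin{equation}\label{defa}
U_0(x)\eqdef\int_0^xu_0,\qquad a_\ell(x)\eqdef\ell^{3/2}\,\|(u_0')_+\|_{L^2(x-\ell,\,x+\ell)},\qquad a\eqdef a_1 .
\end{equation}
We prove (Theorem \ref{main}) that rB has a global dissipative solution for every $\ell>0$ \emph{if and only if}
\begin{equation}\label{cond}
\liminf_{|x|\to\infty}\frac{U_0(x)}{x^2}\ge0\qquad\text{and}\qquad\lim_{|x|\to\infty}\frac{a(x)}{x^2+|U_0(x)|}=0 .
\end{equation}
The first condition is the one required by the Burgers equation itself. The second is created by the regularisation, and it involves only the positive slopes. It excludes some smooth bounded data: for $u_0=\sin(x^4)$ there is no dissipative solution on any time interval. We also prove uniqueness when $U_0\le C(1+x^2)$ (Theorem \ref{uniq}). This class contains \eqref{old}, so the uniqueness question of \cite{GJCP,GH} is answered.

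The construction in \cite{GJCP} rests on a global energy estimate, which is not available here. We use instead two-sided bounds of Hopf--Lax type for the primitive of $u$. They come from a linear equation satisfied by the square root of the Jacobian of the flow. This variable was used by Lenells \cite{L} for the Hunter--Saxton equation and by Lee \cite{Lee} for CH. Our way of following a weak solution along its characteristics is borrowed from \cite{D}.

The results are stated in Section \ref{s:res}, and the characteristics are studied in Section \ref{s:char}. Section \ref{s:nec} shows that the growth condition is necessary, and Section \ref{s:ex} that it is sufficient. Uniqueness is proved in Section \ref{s:un}, and Section \ref{s:lim} deals with the limit $\ell\to0$.

\section{Global dissipative solutions}\label{s:res}

We begin with the notion of solution.

\begin{definition}\label{def}
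Let $u_0\in H^1_\loc(\R)$ and $0<T\le\infty$. A continuous function $u$ on $[0,T)\times\R$ is a \emph{dissipative} solution of {\rm rB} if
\begin{itemize}
\item $u_x\in L^\infty_\loc([0,T),L^2_\loc)$ and $P\in L^1_\loc([0,T)\times\R)$;
\item \eqref{rB} holds in the sense of distributions, and $u(0,\cdot)=u_0$;
\item for all nonnegative $\psi\in\mathcal C_c^\infty([0,T)\times\R)$,
\begin{multline}\label{ene}
\iint\Big[\half(u^2+\ell^2u_x^2)\,\psi_t+\big(\tfrac13u^3+\ell^2uP+\half\ell^2u\,u_x^2\big)\psi_x\Big]\ud x\,\ud t\\
+\int\half(u_0^2+\ell^2u_0'^{\,2})\,\psi(0,x)\,\ud x\ge0;
\end{multline}
\item the Oleinik inequality $u_x\le C/t$ holds for some constant $C$.
\end{itemize}
\end{definition}

\begin{rem}
Nothing is assumed at infinity, except that the nonlocal term makes sense. The energy inequality includes the initial energy, as in the proof of \cite[Theorem 5.3]{GJCP}. In \cite{G,GH}, right continuity in $H^1$ plays this role. The condition $u\in\mathrm{Lip}([0,T],L^2_\loc)$ of \cite{GJCP} is not imposed. It is recovered in Corollary \ref{space}.
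\end{rem}

The only earlier result on rB that we use is the following.

\begin{thm}[{\cite[Theorem 5.3]{GJCP}, \cite[Theorem 3.2]{G}}]\label{known}
If $u_0\in H^1(\R)$, there is a global dissipative solution with $u\in L^\infty([0,\infty),H^1)$ and $u_x\le2/t$.
\end{thm}

Our main theorem is:

\begin{thm}\label{main}
Let $u_0\in H^1_\loc(\R)$. A global dissipative solution exists for every $\ell>0$ if and only if \eqref{cond} holds.
\end{thm}

It is deduced from an estimate of the life span. For a continuous function $F$, let
\[
S_tF(z)\eqdef\inf_{x\in\R}\Big[F(x)+\frac{(x-z)^2}{2t}\Big],\qquad\T(F)\eqdef\sup\{t>0:\ S_tF(0)>-\infty\},
\]
with $\sup\emptyset=0$. For $t<\T(F)$, the function $S_tF$ is finite everywhere. Moreover, $\T(F)=\infty$ exactly when $\liminf_{|x|\to\infty}F/x^2\ge0$. The entropy solution of the Burgers equation is given by the Hopf--Lax formula $\partial_xS_tU_0$ (see \cite{S} for unbounded data), so its life span is $\T(U_0)$.

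\begin{thm}[Life span]\label{life}
There are absolute constants $0<\lambda<\Lambda$ such that the following holds for all $u_0\in H^1_\loc(\R)$ and $\ell>0$.
\begin{itemize}
\item[(i)] If a dissipative solution exists on $[0,T)$, then $T\le\T(U_0-\lambda a_\ell)$.
\item[(ii)] If $T_0\eqdef\T(U_0-\Lambda a_\ell)>0$, there is a dissipative solution on $[0,T_0)$, with $u_x\le2/t$.
\item[(iii)] If $a=o(x^2+|U_0|)$ as $|x|\to\infty$, both of these times are equal to $\T(U_0)$.
\end{itemize}
\end{thm}

\begin{thm}[Uniqueness]\label{uniq}
Let $u_0\in H^1_\loc(\R)$ satisfy $U_0(x)\le C(1+x^2)$. Then, for all $\ell$ and $T$, there is at most one dissipative solution on $[0,T)$.
\end{thm}

\begin{cor}\label{space}
Fix $\ell>0$.
\begin{itemize}
\item[(i)] If $\limsup_{|x|\to\infty}U_0/x^2\le0$, a global dissipative solution exists if and only if $|U_0|+a=o(x^2)$.
\item[(ii)] Both $u_0$ and $-u_0$ generate global dissipative solutions if and only if $u_0$ belongs to
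\[
X\eqdef\big\{u_0\in H^1_\loc(\R):\ |U_0(x)|+\|u_0'\|_{L^2(x-1,x+1)}=o(x^2)\big\}.
\]
Hence $X$ is the largest vector space of data with global dissipative solutions. For $u_0\in X$, the solution is unique, remains in $X$, and belongs to $\mathrm{Lip}([0,T],L^2_\loc)$ for all $T$.
\end{itemize}
\end{cor}

\begin{rem}
The space $X$ contains the whole of $\dot H^1$, and all data that are uniformly locally in $H^1$. The datum $u_0=x^3$ satisfies \eqref{cond} but is not in $X$. For $u_0=\sin(|x|^p)$ with $p>1$, the function $U_0$ is bounded and $a_\ell\sim c_p\,\ell^2|x|^{p-1}$. So the solution is global if $p<3$, its life span is of order $\ell^{-2}$ if $p=3$, and it does not exist if $p>3$.
\end{rem}

The function $u(\ell t,\ell x)$ solves rB with $\ell=1$. Under this scaling, $U_0$ and $a$ become $U_0(\ell x)/\ell$ and $a_\ell(\ell x)/\ell$. We therefore take $\ell=1$ unless $\ell$ is displayed. We write $q\eqdef u_x$, $q_0\eqdef u_0'$ and $q_0^+\eqdef\max\{q_0,0\}$.

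\section{Characteristics of dissipative solutions}\label{s:char}

Let $u$ be any dissipative solution on $[0,T)$. By continuity, $u(t,\cdot)$ is in $H^1_\loc$ and satisfies the Oleinik inequality for every $t>0$. For almost every $t$, we have $P_{xx}=P-\half q^2$ and
\begin{equation}\label{harnack}
|P_x|\le P,\qquad P(t,x')\le\ue^{|x-x'|}P(t,x),\qquad\int_{x-r}^{x+r}q^2\le4\,\ue^{r}P(t,x).
\end{equation}
In particular, the supremum of $P(t,\cdot)$ on a compact set is in $L^1_\loc([0,T))$. The potential
\begin{equation}\label{defU}
U(t,x)\eqdef U_0(x)-\int_0^t\big(\half u^2+P\big)(s,x)\,\ud s
\end{equation}
is continuous, and $U_x=u$. Mollifying in $x$, one sees that $U$ is absolutely continuous along any $\mathcal C^1$ curve $\gamma$, with
\begin{equation}\label{chain}
\frac{\ud}{\ud t}U(t,\gamma(t))=u\,\dot\gamma-\half u^2-P .
\end{equation}
Taking for $\gamma$ a straight line gives
\begin{equation}\label{sub}
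U(t,z)\le U(s,x)+\frac{(x-z)^2}{2(t-s)},\qquad s<t .
\end{equation}
We also note that, by Taylor's formula, a bound $q(t,\cdot)\le\beta$ with $\beta\ge0$ implies
\begin{equation}\label{interp}
|u(t,x)|\le\frac2r\sup_{[x-r,x+r]}|U(t,\cdot)|+\frac{\beta r}2,\qquad r>0 .
\end{equation}

\begin{lem}\label{lag}
For each $\xi\in\R$, the problem $\dot y=u(t,y)$, $y(0)=\xi$ has a unique solution $y(t,\xi)$ on $[0,T)$, and $\ddot y=-P_x(t,y)$. The map $y(t,\cdot)$ is nondecreasing and locally absolutely continuous. Let $\rho(t,\xi)$ solve
\begin{equation}\label{hill}
\ddot\rho=-\half P(t,y)\,\rho_+,\qquad\rho(0)=1,\qquad\dot\rho(0)=\half q_0(\xi).
\end{equation}
Then, for every $t$ and almost every $\xi$,
\begin{equation}\label{jac}
y_\xi=\rho_+^2,\qquad q(t,y)\,y_\xi=2\,\rho_+\,\dot\rho .
\end{equation}
The same holds with any $s\in(0,T)$ as the initial time.
\end{lem}

\begin{proof}
Characteristics exist locally by Peano's theorem, and the Oleinik inequality prevents them from escaping to infinity. Along any of them, \eqref{chain} gives
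\[
\frac{\ud}{\ud t}\big[U(t,y+\eps)-U(t,y)\big]=-\half\big[u(t,y+\eps)-u(t,y)\big]^2-P(t,y+\eps)+P(t,y).
\]
The square is at most $\eps\int_y^{y+\eps}q^2$. Integrating in time, dividing by $\eps$ and letting $\eps\to0$, we obtain $\ddot y=-P_x$.

Let the initial time be $s>0$. By the Oleinik inequality, the characteristics are unique, and $y(t,\cdot)$ is nondecreasing and Lipschitz. Therefore
\[
\ddot y(t,\xi_2)-\ddot y(t,\xi_1)=\int_{\xi_1}^{\xi_2}\big(\half q^2-P\big)(t,y)\,y_\xi\,\ud\xi .
\]
For almost every $\xi$, define $J$ by $\ddot J=(\half q^2-P)\,y_\xi$, $J(s)=1$, $\dot J(s)=q(s,\xi)$. Integrating in time shows that, for every $t$, we have $y_\xi=J$ and $q\,y_\xi=\dot J$ almost everywhere. By Fubini's theorem, for almost every $\xi$ the function $J(\cdot,\xi)$ satisfies
\[
J\ge0,\qquad\dot J\le CJ/t,\qquad\ddot J=\dot J^2/(2J)-PJ\quad\text{where }J>0 .
\]
So $\sqrt J$ solves the equation in \eqref{hill} up to its first zero, and vanishes afterwards. Since $\rho$ is concave, it is negative after its first zero. Hence $J=\rho_+^2$, which is \eqref{jac}.

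Let now $y_1,y_2$ be two characteristics defined from time $0$. By \eqref{jac} and the concavity of $\rho$,
\[
|y_2(t)-y_1(t)|\le\bigg|\int_{y_1(s)}^{y_2(s)}\big(1+\half t\,q_+(s,x)\big)^2\ud x\bigg|,\qquad0<s<t .
\]
The inequality \eqref{ene} and weak continuity imply that $q(s,\cdot)\to q_0$ in $L^2_\loc$ as $s\to0$. So the last estimate holds for $s=0$ too. This gives uniqueness, monotonicity and absolute continuity for the flow issued from time $0$, and the previous paragraph then applies with $s=0$.
\end{proof}

Let $\tau(\xi)$ be the zero of $\rho(\cdot,\xi)$, with $\tau=\infty$ if there is none. We call the label $\xi$ \emph{alive} at time $t$ if $t<\tau(\xi)$. For such a label, the slope $H\eqdef2\dot\rho/\rho$ satisfies, by \eqref{hill} and concavity,
\begin{equation}\label{ric}
\dot H=-\half H^2-P,\qquad-\frac2{t-s}\le H(s)\le\frac2s\qquad(0\le s<t).
\end{equation}
We also have $\rho\le g\eqdef1+\half t\,q_0^+$. Under the change of variables $x=y(t,\xi)$,
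\begin{equation}\label{cov}
\ud x=\rho_+^2\,\ud\xi,\qquad q^2\,\ud x=4\,k\,\ud\xi,\qquad k\eqdef\dot\rho^2\,\one_{\{\rho>0\}} .
\end{equation}
Almost every point in the range of $y(t,\cdot)$ is the position of a living label for which $H=q$.

\section{Necessity of the growth condition}\label{s:nec}

The next lemma shows that the drop of the potential at a single point controls the solution nearby. It remains valid with any $s>0$ as the initial time.

\begin{lem}\label{local}
Let $u$ be a dissipative solution on $[0,T)$. Let $0<t_1<T$, $x\in\R$ and $m\eqdef U_0(x)-U(t_1,x)+1/t_1$. Then, with an absolute constant $C$,
\begin{equation}\label{am}
a(x)\le C\,m .
\end{equation}
If $u_x\le2/t$, then also
\begin{equation}\label{locene}
\int_{x-1}^{x+1}q(t,\cdot)^2\le C\,m^2+C\int_{x-2}^{x+2}q_0^2,\qquad t\le t_1 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{harnack}, $|u(t,x')-u(t,x)|^2\le CP(t,x)$ for $|x'-x|\le3$. Hence \eqref{defU} gives
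\[
\int_0^{t_1}\sup_{[x-3,x+3]}(u^2+P)\,\ud t\le C_1m
\]
with an absolute constant $C_1\ge1$. Put $h\eqdef1/(4C_1m)\le t_1$. By the Cauchy--Schwarz inequality, a characteristic starting in $[x-2,x+2]$ moves by less than $1$ during any subinterval of $[0,t_1]$ of length at most $2h$. For such a characteristic issued from time $0$, \eqref{hill} and $\rho\le g$ give
\begin{equation}\label{kick}
|\dot\rho(t)-\half q_0|\le\half C_1m\,(1+h\,q_0^+)=\half C_1m+\tfrac18q_0^+,\qquad t\le\min\{2h,t_1\}.
\end{equation}

Let $E\eqdef\{\xi:\ |\xi-x|\le1,\ q_0(\xi)\ge4C_1m\}$. On $E$, we have $\dot\rho\ge q_0/4$ for $t\le h$. These labels are thus alive, and \eqref{cov} yields $P(t,x)\ge\frac1{16}\ue^{-2}\int_Eq_0^2$ for almost all $t\le h$. Since $\int_0^hP(t,x)\,\ud t\le m$, we get $\int_Eq_0^2\le Cm^2$. This proves \eqref{am}.

For $t\le2h$, the interval $[x-1,x+1]$ is covered by the labels in $[x-2,x+2]$, so \eqref{locene} follows from \eqref{cov} and \eqref{kick}. For $t>2h$, we argue in the same way from the initial time $t-h$. By \eqref{ric} and the Oleinik inequality, the labels still alive at time $t$ have $|q(t-h,\xi)|\le2/h\le Cm$.
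\end{proof}

\begin{proof}[Proof of Theorem \ref{life}\,(i)]
Let $t_1<T$, $x,z\in\R$ and $c\eqdef(z-x)/t_1$. By Galilean invariance, $u(t,x+ct)-c$ is a dissipative solution. It has the same function $a$, and its potential is $U(t,x+ct)-cx-\half c^2t$. Applying \eqref{am} to it gives, with $\lambda\eqdef1/C$,
\[
\lambda\,a(x)\le U_0(x)+\frac{(x-z)^2}{2t_1}-U(t_1,z)+\frac1{t_1}.
\]
Thus $S_{t_1}(U_0-\lambda a)\ge U(t_1,\cdot)-1/t_1>-\infty$.
\end{proof}

\section{Sufficiency of the growth condition}\label{s:ex}

\subsection{A lower bound for the potential}
Given $T>0$ and $z,b\in\R$, we compare $U$ with a parabola that solves $V_t+\half V_x^2=0$:
\begin{equation}\label{defV}
V(t,x)\eqdef b-\frac{(x-z)^2}{2(T-t)},\qquad Z\eqdef U_0-V(0,\cdot).
\end{equation}
The relevant assumption on the datum is
\begin{equation}\label{hyp}
a+1/T\le\delta\,Z\quad\text{on }\R .
\end{equation}
It forces $Z$ to vary slowly.

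\begin{lem}\label{slow}
If $u_0\in H^1_\loc$ satisfies \eqref{hyp} with $0<\delta\le\half$, then $|Z'|\le5\sqrt\delta\,Z$.
\end{lem}

\begin{proof}
Let $\gamma\eqdef\sqrt{2\delta}\le1$. Since $Z''=q_0+1/T$, we have $\int_{x-1}^{x+1}(Z'')_+\le\gamma^2Z(x)$. Suppose that $Z'(x_0)<-3\gamma Z(x_0)$. Let $0\le x-x_0\le1/\gamma$. As long as $Z$ decreases on $[x_0,x]$,
\[
Z'(x)<\big[-3\gamma+\gamma^2(x-x_0+1)\big]Z(x_0)\le-\gamma Z(x_0).
\]
This inequality therefore persists up to $x_0+1/\gamma$, where $Z$ would be negative. So $Z'\ge-3\gamma Z$, and $Z'\le3\gamma Z$ by symmetry.
\end{proof}

In the rest of this subsection, $u_0\in H^1$ has compact support and $u$ is given by Theorem \ref{known}. Then $y(t,\cdot)$ is onto, and $U$ is bounded on $[0,T]\times\R$. For $t<T$, define
\[
\Phi\eqdef U-V+\frac1{T-t},\qquad W\eqdef U-V-q,\qquad\zeta(t,x)\eqdef z+\frac{T\,(x-z)}{T-t}.
\]
We have $\Phi-\Phi_{xx}=W$, and so $\Phi=\G*W$. Along a living label, we write $\zeta(t)\eqdef\zeta(t,y)$ and $W(t)\eqdef(U-V)(t,y)-H$. The pressure cancels between \eqref{chain} and \eqref{ric}, which leaves
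\begin{equation}\label{Wdot}
\dot W=\half(u-V_x)^2+\half H^2\ge0,\qquad\dot\zeta=\frac T{T-t}\,(u-V_x).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{action}
|\zeta(t)-\zeta(s)|^2\le8\,t\,\big(W(t)-W(s)\big),\qquad0\le s\le t\le T/2 .
\end{equation}

Large initial slopes make $W(0)$ very negative. The next lemma shows that a label cannot carry a low value of $W$ far away without losing most of its volume.

\begin{lem}\label{decay}
Let $0<t\le T/2$, $L>0$, and assume that $\Phi\ge0$ on $[0,t]\times\R$. If $\xi$ is alive at time $t$ and $W(t)\le L/t$, then at time $t$
\[
\rho^2\le C_L\,g^2\,\ue^{-|\xi-\zeta(t)|},\qquad H_+\,\rho^2\le C_L\,q_0^+\,g\,\ue^{-|\xi-\zeta(t)|},
\]
where $C_L$ depends only on $L$.
\end{lem}

\begin{proof}
The function $f\eqdef\rho/g$ satisfies $(g^2f')'=-\half Pg^2f$, with $f(0)=1$ and $f'(0)\le0$. So $f$ is nonincreasing. Since $g(s)/g(r)\ge s/r$ for $s\le r$, we get $-f'(r)/f(r)\ge\half r^{-2}\int_0^rs^2P\,\ud s$. Integrating in $r$,
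\[
\rho^2\le g^2\,\ue^{-A},\qquad A\eqdef\int_0^ts\,(1-s/t)\,P(s,y(s))\,\ud s .
\]
Moreover, $f'\le0$ means that $H\le q_0^+/g$. It remains to show that $|\xi-\zeta(t)|\le A+C_L$.

Since $\Phi\ge0$, we have $W(s)\ge-1/(T-s)-2/s\ge-3/s$. By \eqref{action}, the function $\eta(s)\eqdef(1-s/T)(\zeta(s)-\zeta(t))$ satisfies $\eta(s)^2\le8(L+3t/s)$. It differs from $y(s)$ by an affine function, so $|\ddot\eta|=|P_x|\le P$. As $\eta(t)=0$, two integrations by parts give
\[
\xi-\zeta(t)=\eta(0)=\int_0^ts\,(1-s/t)\,\ddot\eta\,\ud s+\frac2t\int_0^t\eta\,\ud s .
\]
The two terms are bounded by $A$ and $C_L$, respectively.
\end{proof}

\begin{pro}\label{barrier}
There is an absolute constant $\delta>0$ such that \eqref{hyp} implies $\Phi>0$ on $[0,T)\times\R$.
\end{pro}

\begin{proof}
We have $\Phi(0,\cdot)>0$, and $\Phi\to+\infty$ as $|x|\to\infty$, uniformly in $t$. If the claim fails, there is thus a point $(t_*,x_*)$ such that $\Phi(t_*,x_*)=0$ and $\Phi\ge0$ on $[0,t_*]\times\R$. Below, $C$ is an absolute constant, and $\delta$ is so small that $|Z'|\le Z/40$ (Lemma \ref{slow}).

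Fix $0<t\le t_*$ and $x\in\R$, and put $\bar\zeta\eqdef\zeta(t,x)$ and $\bar Z\eqdef Z(\bar\zeta)$. We first prove that
\begin{equation}\label{early}
t\,\bar Z\le100\quad\Longrightarrow\quad t\le T/2\quad\text{and}\quad\Phi(t,x)\ge\bar Z/25 .
\end{equation}
Assume that $t\bar Z\le100$. By \eqref{hyp}, $t/T\le100\,\delta\le\half$, so $1\le\zeta_x\le2$. By \eqref{hyp} and the slow variation of $Z$,
\begin{equation}\label{sum}
\int\ue^{-|\xi-\bar\zeta|/2}\,(q_0^+)^2\,\ud\xi\le C\,\delta^2\bar Z^2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: The negative part of $W$.}
Since $\Phi\ge0$, we have $W_-\le2/T+q_+$. Lemma \ref{decay} applies to the labels with $W(t)<0$, and $|x-y|+|\xi-\zeta(t)|\ge\half|\xi-\bar\zeta|$. With \eqref{cov} and \eqref{sum}, we obtain
\[
(\G*W_-)(t,x)\le\frac2T+C\int\ue^{-|\xi-\bar\zeta|/2}\,q_0^+\big(1+\half t\,q_0^+\big)\ud\xi\le C\,\delta\bar Z .
\]

\noindent\textbf{Step 2: The positive part of $W$.}
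Consider a living label with $|y(t,\xi)-x|\le1$ and $W(t)<\bar Z/4$. We claim that $q_0(\xi)>\bar Z/4$. Otherwise $W(0)=Z(\xi)-q_0(\xi)\ge-\bar Z/4$, and \eqref{action} gives $|\zeta(t)-\xi|\le20$. Then $|\xi-\bar\zeta|\le22$, so that $Z(\xi)\ge\bar Z/2$. It follows that $W(t)\ge W(0)\ge\bar Z/4$, a contradiction.

These labels therefore satisfy $g\le Cq_0^+/\bar Z$ and $W(t)\le25/t$. By Lemma \ref{decay} and \eqref{sum}, they occupy a set of measure at most $C\delta^2\le1$. On the rest of $[x-1,x+1]$, we have $W\ge\bar Z/4$ almost everywhere. Hence $(\G*W_+)(t,x)\ge\bar Z/(8\ue)$. Since $8\ue<25$, \eqref{early} follows for small $\delta$.

\medskip
\noindent\textbf{Step 3: Maximum principle.}
By \eqref{early}, $t_*Z(\zeta(t_*,x))>100$ for $x$ near $x_*$. Take a label that is alive at time $t_*$ and located at such a point. At some earlier time $s$, it satisfies $s\,Z(\zeta(s))=100$. Then \eqref{early} and \eqref{ric} give
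\[
W(s)=\Phi-\frac1{T-s}-H\ge\frac4s-\frac1s-\frac2s\ge\frac1{t_*}.
\]
By \eqref{Wdot}, $W(t_*,\cdot)\ge1/t_*$ almost everywhere near $x_*$. So $\Phi_{xx}=\Phi-W<0$ near $x_*$, which is impossible at a minimum.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{life}\,(ii)]
We truncate the datum and extract a limit of the corresponding solutions. We then show that no characteristic comes in from infinity, and deduce that the derivatives converge strongly.

\medskip
\noindent\textbf{Step 1: Truncation.}
Let $u_0^n\eqdef\min\{1,(n+1-|x|)_+\}\,u_0$, and let $u^n$ be given by Theorem \ref{known}. The superscript $n$ marks the quantities attached to $u^n$. Fix $T<T_0$ and $z\in\R$, and take in \eqref{defV}
\[
b\eqdef S_T(U_0-\Lambda a)(z)-\Lambda/T,
\]
where $\Lambda\ge1600$ is a large absolute constant. Then $Z\ge\Lambda(a+1/T)$, so $|Z'|\le5\Lambda^{-1/2}Z\le Z/8$ by Lemma \ref{slow}. Since $T<T_0$, we also have $\liminf Z/x^2>0$. Therefore $|u_0|=|Z'-(x-z)/T|\le6\Lambda^{-1/2}Z$ for large $|x|$. In particular, with a constant independent of $n$,
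\begin{equation}\label{growth}
|U_0^n(x)|+a^n(x)\le C\,\ue^{|x|/8}.
\end{equation}

Let $Z^n\eqdef U_0^n-V(0,\cdot)$. For large $n$, and with an absolute constant $C$:
\begin{itemize}
\item if $|x|\le n-1$, then $Z^n=Z$ and $a^n=a$;
\item if $n-1\le|x|\le n+2$, then $|Z^n-Z|+a^n\le C\Lambda^{-1/2}Z$;
\item if $|x|\ge n+2$, then $a^n=0$ and $Z^n$ increases with $|x|$.
\end{itemize}
We can thus fix $\Lambda$ so that $u_0^n$ satisfies \eqref{hyp} with the constant $\delta$ of Proposition \ref{barrier}. For large $n$, we get
\begin{equation}\label{lown}
U^n\ge V-1/(T-t)\quad\text{on }[0,T)\times\R .
\end{equation}

\noindent\textbf{Step 2: Compactness.}
Fix $t_1<T<T_0$ and $z=0$, and work on $[0,t_1]$. The constants may now depend on $u_0$, $t_1$ and $T$, but not on $n$. By \eqref{growth} and \eqref{lown}, the number $m$ of Lemma \ref{local} is at most $C\ue^{|x|/8}$. By \eqref{locene}, $U^n$ is bounded in $L^\infty([0,t_1],H^2_\loc)$. By \eqref{harnack} and \eqref{defU},
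\begin{equation}\label{tail}
\int_0^{t_1}\!\!\int_{|x|>R}\ue^{-|x|}\,(q^n)^2\,\ud x\,\ud t\le C\,\ue^{-R/2}.
\end{equation}
So $P^n(\cdot,x)$ is equi-integrable, locally uniformly in $x$, and $U^n$ is locally equicontinuous. Along a subsequence, $U^n\to U$ and $u^n\to u=U_x$ locally uniformly, and $u_x\le2/t$.

For bounded labels, the characteristics $y^n$ are uniformly bounded. This follows from the local bound on $u^n$ for a short time, and from the Oleinik inequality afterwards. They are equicontinuous because $0\le y^n_\xi\le(g^n)^2$. We may thus assume that $y^n\to y$ locally uniformly, where $\dot y=u(t,y)$.

\medskip
\noindent\textbf{Step 3: The map $y(t,\cdot)$ is onto.}
Let first $0<t\le\min\{t_1,T/2\}$ and $R>0$. The functions $W^n(t,\cdot)$ are bounded in $L^2(R,R+1)$. So there is $L$ such that $W^n(t,\cdot)\le L/t$ on at least half of this interval. If $y^n(t,N)\le R$, Lemma \ref{decay} and \eqref{growth} give
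\[
\half\le C\int_N^\infty(g^n)^2\,\ue^{-\xi}\,\ud\xi\le C\,\ue^{-N/2},
\]
with $C$ independent of $n$ and $N>0$. Hence $y(t,N)\ge R$ for large $N$. Likewise, $y(t,-N)\to-\infty$.

For $T/2\le t\le t_1$, \eqref{sub} and \eqref{lown} give $|U|\le C(1+x^2)$. Then $|u|\le C(1+|x|)$ by \eqref{interp}, and $y(t,\cdot)$ remains onto by Gronwall's lemma.

\medskip
\noindent\textbf{Step 4: Strong convergence of $u^n_x$.}
By \eqref{chain}, the functions
\[
Q^n(t,\xi)\eqdef\int_0^tP^n(s,y^n)\,\ud s=U_0^n(\xi)-U^n(t,y^n)+\half\int_0^tu^n(s,y^n)^2\,\ud s
\]
converge locally uniformly. Up to the time $\tau^n(\xi)$, the function $\rho^n$ coincides with the first component of the solution of the linear system
\[
\dot\varrho^n=\sigma^n-\half Q^n\varrho^n,\qquad\dot\sigma^n=\half Q^n\big(\sigma^n-\half Q^n\varrho^n\big),\qquad(\varrho^n,\sigma^n)(0)=(1,\half q_0^n).
\]
Let $|\xi|\le N<n$, so that $q_0^n=q_0$. Then $\varrho^n(\cdot,\xi)$ converges in $\mathcal C^1([0,t_1])$ to some $\varrho$, and $|\varrho^n|+|\dot\varrho^n|\le C_N(1+|q_0|)$. The limit system is linear, so the zeros of $\varrho$ are simple. If $\tau$ is the first of them, $\one_{\{t<\tau^n\}}\to\one_{\{t<\tau\}}$ for all $t\neq\tau(\xi)$.

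By Fubini's theorem and dominated convergence, we can pass to the limit in \eqref{jac} and \eqref{cov} for almost every $t$. This gives $y_\xi=\varrho^2\one_{\{t<\tau\}}$ and $q(t,y)\,y_\xi=\partial_\xi[u(t,y)]=2\varrho\dot\varrho\,\one_{\{t<\tau\}}$, and then
\[
\int_{y^n(t,-N)}^{y^n(t,N)}(q^n)^2\,\ud x\ \longrightarrow\ 4\int_{-N}^N\dot\varrho^2\,\one_{\{t<\tau\}}\,\ud\xi=\int_{y(t,-N)}^{y(t,N)}q^2\,\ud x .
\]
Together with weak convergence and Step 3, this shows that $q^n(t)\to q(t)$ in $L^2_\loc$ for almost every $t$. By the bounds of Step 2 and \eqref{tail}, $(q^n)^2\to q^2$ and $P^n\to\G*\half q^2$ in $L^1_\loc([0,t_1]\times\R)$. So \eqref{rB}, \eqref{ene} and \eqref{defU} pass to the limit. A diagonal extraction with $t_1\uparrow T_0$ gives a dissipative solution on $[0,T_0)$.
\end{proof}

Evaluating \eqref{lown} at $x=z$, using \eqref{sub} and restoring $\ell$, we see that the potential of this solution satisfies
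\begin{equation}\label{sandwich}
S_T(U_0-\Lambda a_\ell)-\frac{2\Lambda\,\ell^2}{T-t}\ \le\ U(t,\cdot)\ \le\ S_tU_0,\qquad0<t<T<T_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{life}\,(iii)]
Clearly $\T(U_0-\Lambda a_\ell)\le\T(U_0-\lambda a_\ell)\le\T(U_0)$. Let $0<T<\T(U_0)$ and $Z\eqdef U_0+x^2/(2T)-b$. At infinity, $Z$ is comparable to $x^2+|U_0|$, so $a=o(Z)$. For $-b$ large, \eqref{hyp} holds with $\delta=\half$, and thus $|Z'|\le5Z$. Covering $[x-\ell,x+\ell]$ by intervals of length $2$, we deduce that $a_\ell=o(Z)$. So $Z-\Lambda a_\ell$ is bounded from below, that is, $\T(U_0-\Lambda a_\ell)\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{cond} holds, then $\T(U_0)=\infty$, and parts (ii) and (iii) of Theorem \ref{life} give a global solution for every $\ell$. Conversely, assume that global solutions exist for all $\ell$. Since $a_\ell\ge\ell^{3/2}a$ for $\ell\ge1$, part (i) gives $\liminf(U_0-\kappa a)/x^2\ge0$ for every $\kappa>0$. This contains the first condition in \eqref{cond}. It also gives $\kappa a\le U_0+x^2$ for large $|x|$, which implies the second.
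\end{proof}

\section{Uniqueness of dissipative solutions}\label{s:un}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $u^1,u^2$ be two solutions. We cut time into steps during which the characteristics in a large interval $[-R,R]$ hardly move. In each step, a discrepancy coming from outside advances by a bounded distance, up to an exponential tail. A number of steps proportional to $R$ covers a time independent of $R$, and we let $R\to\infty$. From \eqref{unit} on, $C$ depends only on the Oleinik constants of the two solutions.

\medskip
\noindent\textbf{Step 1: Reduction and scaling.}
Fix $T'<T$. We have $U^i\le U_0$, and \eqref{sub} with $z=0$ bounds $U^i$ from below by a parabola, locally uniformly in time. Using also \eqref{am} with initial time $t$, we find $K$ such that $T'+1/K<T$ and
\[
|U^i(t,x)|+\|q^i_+(t)\|_{L^2(x-1,x+1)}\le K(1+x^2),\qquad t\le T'+1/K .
\]
By \eqref{interp}, $|u^i|\le C_{K,T'}(1+|x|)/\sqrt t$, so the maps $y^i(t,\cdot)$ are onto. It suffices to prove that $y^1=y^2$ on $[0,c/K]$, where $c>0$ depends only on the Oleinik constants. Indeed, $u^1=u^2$ on this interval, and the argument can be repeated from later initial times until $T'$ is reached.

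Let $R$ be large and $M\eqdef10KR^2$. Replace $u^i$ by the solution $M^{-1}u^i(t/M,x)$, which has the same Oleinik constant. Both solutions now satisfy
\begin{equation}\label{unit}
|U(t,x)|+\|q_+(t)\|_{L^2(x-1,x+1)}\le1,\qquad t\le R^2,\quad|x|\le3R .
\end{equation}
It follows that
\begin{equation}\label{amp}
|u(t,x)|+\int_{x-1}^{x+1}|q(t,\cdot)|\le\frac C{\sqrt{1+t}},\qquad t\le R^2,\quad|x|\le2R .
\end{equation}
For $t\ge1$, the bound on $u$ is \eqref{interp} with $r=\half\sqrt t$. For $t\le1$, it follows from $|u(t,x)|\le2+\int_{x-1}^{x+1}q_+$. The bound on $q$ then comes from $|q|=2q_+-u_x$.

\medskip
\noindent\textbf{Step 2: The time steps.}
Let $\eps>0$ be small, depending only on the Oleinik constants. Set $t_n\eqdef(1+\eps n)^2-1$ for $n\ge0$, and $t_{-1}\eqdef0$. For $0\le n\le R/22$, let
\[
h_n\eqdef t_{n+1}-t_n,\qquad J_n\eqdef[t_{n-1},t_{n+1}].
\]
We have $h_n\le C\eps\sqrt{1+t_{n-1}}$, and $h_{n-1}\le h_n\le2h_{n-1}$ for $n\ge1$. We claim that both solutions satisfy, for $|x|\le\frac32R$,
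\begin{equation}\label{small}
\int_{J_n}\Big[\sup_{[-2R,2R]}|u|+\int_{x-1}^{x+1}|q|+h_n\,P(t,x)\Big]\ud t\le C\eps .
\end{equation}
The first two terms are controlled by \eqref{amp}. If $t_{n-1}\le1$, the third is controlled by \eqref{defU} and \eqref{unit}. Otherwise, put $s\eqdef t_{n-1}$, so that $J_n\subset[s,s+\sqrt s]$. Choose a label that is alive at time $s+2\sqrt s$ and is then within distance $1$ of $x$. By \eqref{amp}, it stays within distance $C$ of $x$ on $[s,s+2\sqrt s]$. By \eqref{ric},
\[
\int_s^{s+\sqrt s}P(t,y)\,\ud t\le H(s)-H(s+\sqrt s)\le4/\sqrt s ,
\]
and \eqref{harnack} completes the proof of \eqref{small}.

In particular, the characteristics with labels in $[-R,R]$ move by at most $1$ during each $J_n$. They remain in $[-\frac54R,\frac54R]$, and $h_n\int_{J_n}P(t,y)\,\ud t\le C\eps$ along them.

\medskip
\noindent\textbf{Step 3: Estimates for one label.}
Fix $\xi\in[-R,R]$. Let $\Delta$ denote the difference between the two solutions, each evaluated along its own characteristic. Define
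\[
f_n(\xi)\eqdef h_n\int_{t_n}^{t_{n+1}}\big(|\Delta P|+|\Delta P_x|\big)\,\ud t\le C\eps,\qquad d_n\eqdef24\,d_{n-1}+f_n,\qquad d_{-1}\eqdef0 .
\]
Put $\|\varphi\|_n\eqdef\sup_{[t_n,t_{n+1}]}(|\varphi|+h_n|\dot\varphi|)$ and $\|\varphi\|_{-1}\eqdef0$. If $\varphi(0)=\dot\varphi(0)=0$, then
\begin{equation}\label{rec}
\|\varphi\|_n\le4\,\|\varphi\|_{n-1}+2h_n\int_{t_n}^{t_{n+1}}|\ddot\varphi|\,\ud t .
\end{equation}
Since $\Delta\ddot y=-\Delta P_x$, this gives
\begin{equation}\label{dy}
\|\Delta y\|_n\le2\,d_n .
\end{equation}

We next estimate the difference of the energy densities $k$ of \eqref{cov}. Choose $i=i(\xi)$ such that $\tau^i=\max\{\tau^1,\tau^2\}$. If $\tau^i\le t_n$, then $\Delta k=0$ on $[t_n,t_{n+1}]$. Assume that $\tau^i>t_n$, and let
\[
r_n\eqdef\max_{J_n}\rho^i,\qquad\omega_n\eqdef\max_{J_n}\rho^i_+-\min_{J_n}\rho^i_+ .
\]
As $\rho^i$ is concave and positive on $[0,t_n]$, we have $r_{n-1}\le3r_n$ for $n\ge1$. By \eqref{hill}, $|\Delta\ddot\rho|\le\half|\Delta P|\,\rho^i_++\half(P^1+P^2)|\Delta\rho|$. Hence \eqref{rec} yields
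\[
\|\Delta\rho\|_n\le4\,\|\Delta\rho\|_{n-1}+f_nr_n+C\eps\,\|\Delta\rho\|_n ,
\]
and, by induction, $\|\Delta\rho\|_n\le2\,d_nr_n$.

Let $\theta\eqdef\min\{h_n,\tau^i\}$. The part of $[t_n,t_{n+1}]$ where $\rho^i>0$ has length at most $\theta$. On this part,
\[
|\Delta\rho|\le\mu\eqdef4\,d_nr_n\,\theta/h_n .
\]
For $n\ge1$ this holds because $\theta\ge h_n/2$, and for $n=0$ because $\Delta\rho(0)=0$. The part of $J_n$ where $\rho^i>0$ has length at least $\theta/2$, so it contains a point where $|\dot\rho^i|\le2\omega_n/\theta$. By \eqref{hill}, $\dot\rho^i$ varies by at most $C\eps\,r_n/h_n$ on $J_n$. Therefore
\[
v\eqdef\theta\,\sup_{J_n}|\dot\rho^i|\le2\,\omega_n+C\eps\,r_n .
\]
On $[t_n,t_{n+1}]$, we have
\[
|\Delta k|\le\big(2\,|\dot\rho^i|\,|\Delta\dot\rho|+|\Delta\dot\rho|^2\big)\one_{\{\rho^i>0\}}+(\dot\rho^i)^2\,\one_{\{0<\rho^i\le\mu\}},
\]
and $\int|\dot\rho^i|\,\one_{\{0<\rho^i\le\mu\}}\,\ud t\le2\mu$ by concavity. Consequently,
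\begin{equation}\label{dk}
h_n\int_{t_n}^{t_{n+1}}|\Delta k|\,\ud t\le12\,d_nr_nv+4\,d_n^2r_n^2\le C\,d_n\big[r_n\omega_n+(\eps+d_n)\,r_n^2\big].
\end{equation}

\noindent\textbf{Step 4: A weighted estimate.}
Put $x_n(\xi)\eqdef y^1(t_n,\xi)$, $R_n\eqdef R-11n$ and
\[
I_n\eqdef\{\xi:\ |x_n(\xi)|\le R_n\},\qquad w_n\eqdef\ue^{(|x_n|-R_n)/2}.
\]
The $I_n$ are nested compact intervals, $I_0=[-R,R]$, and $x_n=\pm R_n$ at the ends of $I_n$. We prove by induction that
\begin{equation}\label{ind}
d_n\le\sqrt\eps\,w_n\quad\text{on }I_n .
\end{equation}
For $n\ge1$, we have $w_{n-1}\le\ue^{-5}w_n$ on $I_n$. So the induction hypothesis (or $d_{-1}=0$) gives
\begin{equation}\label{pre}
d_n\le\tfrac14\sqrt\eps\,w_n+f_n\le\sqrt\eps\quad\text{on }I_n .
\end{equation}
In particular, $D\eqdef\sup_{I_n}d_n/w_n$ is finite. By \eqref{dy}, both characteristics of a label $\xi\in I_n$ stay within distance $2$ of $x_n(\xi)$ during $J_n$.

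Split $I_n$ into the cells $B_j\eqdef\{\eta\in I_n:\ j\le x_n(\eta)<j+1\}$. Let $B_j'$ be the part of $B_j$ where $\tau^i>t_n$. We have $\omega_n^2\le\int_{J_n}2\rho^i_+|\dot\rho^i|\,\ud t$ and $r_n\le\rho^i(t_n)+\omega_n$. Hence \eqref{jac} and \eqref{small}, applied to each solution, give
\[
\int_{B_j'}\omega_n^2\,\ud\eta\le C\eps,\qquad\int_{B_j'}r_n^2\,\ud\eta\le C .
\]
From \eqref{dk} and \eqref{pre}, and from \eqref{cov}, \eqref{harnack} and \eqref{small}, we then obtain
\begin{equation}\label{cell}
h_n\int_{t_n}^{t_{n+1}}\!\!\int_{B_j}|\Delta k|\,\ud\eta\,\ud t\le C\sqrt\eps\,\sup_{B_j}d_n,\qquad h_n\int_{t_n}^{t_{n+1}}\!\!\int_{B_j}k^1\,\ud\eta\,\ud t\le C\eps .
\end{equation}

Let $\xi\in I_n$. For each solution, with $E\eqdef\ue^{-|y(t,\xi)-y(t,\eta)|}$,
\[
P(t,y(t,\xi))=\int_\R E\,k(t,\eta)\,\ud\eta,\qquad P_x(t,y(t,\xi))=\int_\R\operatorname{sgn}(\eta-\xi)\,E\,k(t,\eta)\,\ud\eta .
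\]
The labels $\eta$ beyond an endpoint $\eta_0$ of $I_n$ contribute at most $\ue^{-|y(t,\xi)-y(t,\eta_0)|}P(t,y(t,\eta_0))$ to these integrals. Their contribution to $f_n(\xi)$ is thus at most $C\eps\,w_n(\xi)$. For $\eta\in I_n$, \eqref{dy} gives
\[
|\Delta(Ek)|\le C\,\ue^{-|x_n(\xi)-x_n(\eta)|}\Big[\big(d_n(\xi)+d_n(\eta)\big)\,k^1+|\Delta k|\Big],
\]
and $d_n(\eta)\le D\,w_n(\xi)\,\ue^{|x_n(\xi)-x_n(\eta)|/2}$. Summing \eqref{cell} over the cells, we find
\[
f_n\le C\,(\eps+\sqrt\eps\,D)\,w_n\quad\text{on }I_n .
\]
By \eqref{pre}, $D\le\frac14\sqrt\eps+C\eps+C\sqrt\eps\,D$. For small $\eps$, this gives $D\le\sqrt\eps$, which is \eqref{ind}.

\medskip
\noindent\textbf{Step 5: Conclusion.}
If $|\xi|\le R/8$ and $n\le R/22$, then $|x_n(\xi)|\le R/4$ and $R_n\ge R/2$. By \eqref{dy} and \eqref{ind}, $|\Delta y(t,\xi)|\le\ue^{-R/8}$ for $t\le(\eps R/22)^2$. In the original time variable, this is the interval $[0,\eps^2/(4840K)]$, which does not depend on $R$. Letting $R\to\infty$ gives $y^1=y^2$ on it.
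\end{proof}

\begin{proof}[Proof of Corollary \ref{space}]
The conditions $a=o(x^2)$ and $a_\ell=o(x^2)$ are equivalent, so (i) follows from Theorem \ref{life}. If both $\pm u_0$ have global solutions, Theorem \ref{life}\,(i) gives $U_0=o(x^2)$. The equivalence in (ii) then follows from (i), applied to $\pm u_0$.

For $u_0\in X$, the solution is unique by Theorem \ref{uniq}. We have $U(t,\cdot)\le U_0$, and \eqref{sub} holds with arbitrarily large final times. Thus $U(t,x)=o(x^2)$ for each $t$. By \eqref{locene}, $\|q(t)\|_{L^2(x-1,x+1)}=o(x^2)$, locally uniformly in $t$. So $u(t,\cdot)\in X$ and $P$ is locally bounded. Finally, \eqref{rB} gives $u_t\in L^\infty([0,T],L^2_\loc)$.
\end{proof}

\section{The limiting case \texorpdfstring{$\ell\to0$}{l to 0}}\label{s:lim}

The limit equation found in \cite[Theorem 7.2]{GJCP} contains a forcing term, which comes from the weak limit of $\ell^2P$. This term was removed in \cite{G} for $u_0\in H^1$ with $u_0'\in L^1$ and $\sup u_0'<\infty$. The bounds \eqref{sandwich} remove it for all the data of Theorem \ref{main}.

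\begin{thm}
Let $u_0\in H^1_\loc(\R)$ satisfy \eqref{cond}, and let $u^\ell$ be the solutions built in Section \ref{s:ex}. As $\ell\to0$,
\[
u^\ell(t,\cdot)\to\partial_xS_tU_0\quad\text{in }L^p_\loc(\R),\qquad\text{for all }t>0\text{ and }p<\infty,
\]
and $\ell^2P^\ell\to0$ in $L^1_\loc((0,\infty)\times\R)$.
\end{thm}

\begin{proof}
Let $\kappa\eqdef\Lambda\ell^{3/2}\le1$. Then $\Lambda a_\ell\le\kappa a$, so
\[
S_T(U_0-\Lambda a_\ell)\ge(1-\kappa)\,S_TU_0+\kappa\,S_T(U_0-a).
\]
The last function is locally bounded, by \eqref{cond}. In \eqref{sandwich}, we let $\ell\to0$ and then $T\downarrow t$. As $S_TU_0(z)$ is a finite concave function of $1/T$, it is continuous in $T$. Hence $U^\ell\to S_tU_0$ pointwise and locally boundedly on $(0,\infty)\times\R$.

By \eqref{interp}, $u^\ell$ is locally bounded there, uniformly in $\ell$. The functions $U^\ell(t,x)-x^2/t$ are concave in $x$, so their derivatives converge almost everywhere. This proves the first claim. For the second, we pass to the limit in
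\[
\int_s^t\ell^2P^\ell\,\ud t'=U^\ell(s,\cdot)-U^\ell(t,\cdot)-\half\int_s^t(u^\ell)^2\,\ud t' .
\]
The right-hand side tends to $0$ in $L^1_\loc(\R)$, because the Hopf--Lax function is locally Lipschitz and solves $U_t+\half U_x^2=0$ almost everywhere.
\end{proof}

\section{Conclusion and discussion}

We have characterised the initial data for which rB has global dissipative solutions at all scales $\ell$. As far as the life span is concerned, the regularisation acts as if it lowered the initial potential by an amount comparable to $a_\ell$. No separate condition is needed on the energy of the negative slopes, which is dissipated when they break.

Two questions are not settled here. First, our proof of uniqueness needs $U_0\le C(1+x^2)$, so it does not cover data such as $u_0=x^3$, for which a global solution exists. Second, for a single value of $\ell$ and for data outside Theorem \ref{life}\,(iii), the gap between $\lambda$ and $\Lambda$ may leave the exact life span undetermined. Conservative solutions have not been considered. They do not satisfy the Oleinik inequality, on which our arguments rely.

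\end{document}
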